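\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathbb{G}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HL}{\mathrm{HL}}

\begin{document}
\title{Hardy--Littlewood inequalities on compact quantum groups beyond Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hardy--Littlewood inequalities on compact matrix quantum groups whose Haar state need not be a trace. The rapid decay property is required only for characters. When the dual has polynomial growth of order $\gamma$, the exponent $\gamma$ is optimal exactly in the Kac case; otherwise every exponent greater than $\gamma-1$ is admissible. For all non-Kac free orthogonal quantum groups, including $SU_\mu(2)$, we determine the exact exponent, endpoint included. It is one less than for $O_N^+$.
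\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Hardy and Littlewood \cite{HL27} states that, for $1<p\le2$,
\[\sum_{n\in\mathbb Z}(1+|n|)^{p-2}|\widehat f(n)|^p\le K\|f\|_{L^p(\mathbb T)}^p.\]
Versions for compact abelian groups and compact homogeneous manifolds appear in \cite{HR74,ANR19}. Youn \cite{You18} treated compact matrix quantum groups $\g$ of Kac type. Write $n_\alpha$ for the dimension and $|\alpha|$ for the natural length of $\alpha\in\Irr(\g)$, and put $s_k=\sum_{|\alpha|=k}n_\alpha^2$ and $b_k=\sum_{|\alpha|\le k}n_\alpha^2$. His main theorem gives
\begin{equation}\label{HL}
\sum_{\alpha\in\Irr(\g)}\frac{n_\alpha\|\widehat f(\alpha)\|_{S^p}^p}{w(\alpha)^{2-p}}\le K\|f\|_p^p
\end{equation}
in two situations. If $b_k\le C(1+k)^\gamma$, one may take $w=(1+|\alpha|)^\gamma$. If the dual has rapid decay with exponent $\beta$ on spheres, one may take $w=s_{|\alpha|}^{1/2}(1+|\alpha|)^{\beta+1}$. Both cases come with a stronger Hilbert--Schmidt form. Sharpness was proved for several families in \cite{You18,You20}, and Zhang \cite{Zha22} extended the underlying Paley inequality to locally compact quantum groups with tracial Haar weights.

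These arguments rest on real interpolation, which does not reproduce the $L^p$-spaces of a non-tracial state (see \cite{PX03}). Moreover, rapid decay itself forces Kac type \cite{Ver07}, and its twisted variant \cite{BVZ15} fails for every non-Kac, non-coamenable free orthogonal quantum group \cite{BVY21}. A Paley inequality for all compact quantum groups is stated in the arXiv version of \cite{AMR18}. Its proof uses the Marcinkiewicz theorem and the bound $\Tr(Q_\alpha^{-1}\widehat f(\alpha)\widehat f(\alpha)^*)\le n_\alpha\|f\|_1^2$, which fails along an approximate identity of $L^1(SU_\mu(2))$. It is quoted in \cite{Zha22} for Kac type only.

Our purpose is to remove the Kac assumption and to find out what happens to the exponent. We work in Haagerup's spaces $L^p(\g)$. The coefficients $\widehat f_p(\alpha)$, defined in Section \ref{fourier}, come from the symmetric member of Youn's family of twisted Fourier transforms \cite{You25}. For Kac type they are the usual $\widehat f(\alpha)$. We say that $\HL_p(w)$ holds if \eqref{HL} holds with $\widehat f_p$ in place of $\widehat f$. The characters are denoted by $\chi_\alpha$.

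\begin{theorem}\label{main}
Let $\g$ be any compact matrix quantum group and let $1<p\le2$.
\begin{enumerate}
\item Suppose that $b_k\le C(1+k)^\gamma$. Then
\begin{equation}\label{poly}
\sum_\alpha\frac{n_\alpha\|\widehat f_p(\alpha)\|_{S^p}^p}{(1+|\alpha|)^{(2-p)\sigma}}
\le\sum_\alpha\frac{n_\alpha^{2-\frac p2}\|\widehat f_p(\alpha)\|_{HS}^p}{(1+|\alpha|)^{(2-p)\sigma}}\le K\|f\|_p^p
\end{equation}
holds with $\sigma=\gamma$. If $\g$ is not of Kac type, it holds for every $\sigma>\gamma-1$.
\item Suppose that, for some $\delta>0$, all $k$ and all scalars $c_\alpha$,
\begin{equation}\label{RD}
\Big\|\sum_{|\alpha|\le k}c_\alpha\chi_\alpha\Big\|_{L^\infty(\g)}\le C(1+k)^\delta\Big(\sum_{|\alpha|\le k}|c_\alpha|^2\Big)^{1/2}.
\end{equation}
Then
\begin{equation}\label{dyadic}
\sum_{j\ge0}2^{-j\delta(2-p)}\Big(\sum_{2^j\le1+|\alpha|<2^{j+1}}n_\alpha^{2/p'}\|\widehat f_p(\alpha)\|_{S^p}^2\Big)^{p/2}\le K\|f\|_p^p.
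\end{equation}
In particular, $\HL_p(w)$ holds for $w=s_{|\alpha|}^{1/2}(1+|\alpha|)^{\delta+\frac12}$.
\end{enumerate}
\end{theorem}

Condition \eqref{RD} is rapid decay of the fusion algebra (compare \cite{PW26}), and it depends only on the fusion rules. Youn's hypothesis implies it with $\delta=\beta+\frac12$, and this gives back his weight. It also holds for all $O_F^+$, all $U_F^+$ and all Drinfeld--Jimbo deformations, since these share their fusion rules with Kac examples having rapid decay \cite{Ver07}.

\begin{theorem}\label{sharp}
Let $1<p<2$ and $\sigma,\delta>0$.
\begin{enumerate}
\item For $\g$ of Kac type, $\HL_p((1+|\alpha|)^\sigma)$ holds if and only if $b_k=O(k^\sigma)$.
\item For $\g$ of Kac type, \eqref{dyadic} holds if and only if \eqref{RD} holds.
\item For every non-Kac $O_F^+$, $\HL_p(n_k(1+k)^\sigma)$ holds if and only if $\sigma\ge1$.
\end{enumerate}
\end{theorem}

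Thus, when $b_k\asymp(1+k)^\gamma$, \emph{the exponent $\gamma$ is optimal if and only if $\g$ is of Kac type}. For $O_N^+$ the threshold corresponding to (3) is $2$ \cite[Theorem 6.6]{You18}. For $SU_\mu(2)$ we have $n_k=k+1$ and $\gamma=3$, so (3) shows that $\gamma-1$ cannot be lowered in Theorem \ref{main}(1).

In Section 3 we replace real interpolation by an inequality dominating even $L^q$-norms by those of characters. Section 4 explains the gain of one in the exponent, and Section 5 proves sharpness. Section 6 treats variants and lists what remains open.

\section{Preliminaries}

The constants $C,K$ may depend on $\g$ and on the exponents, and may change from line to line. Throughout, $q=p'$.

\subsection{Compact quantum groups}
We refer to \cite{NT13}. Let $h$ be the Haar state. For $\alpha\in\Irr(\g)$ choose a basis of the representation space $H_\alpha$ in which the Woronowicz matrix $Q_\alpha=\mathrm{diag}(Q_{\alpha,i})$ is diagonal. We omit $\alpha$ when it is clear. With $d_\alpha=\Tr\, Q_\alpha=\Tr\, Q_\alpha^{-1}$,
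\[h((u^\alpha_{ij})^*u^\beta_{kl})=\delta_{\alpha\beta}\delta_{ik}\delta_{jl}(d_\alpha Q_i)^{-1}.\]
The conjugate representation is realized by $u^{\bar\alpha}_{ij}=(Q_i/Q_j)^{1/2}(u_{ij}^\alpha)^*$, and then $Q_{\bar\alpha}=Q_\alpha^{-1}$. Kac type means that every $Q_\alpha$ is the identity.

For a matrix $A$ put $u^\alpha(A)=\sum_{ij}A_{ji}u_{ij}^\alpha$. Decompose $\alpha\otimes\beta$ by isometric intertwiners $V:H_\pi\to H_\alpha\otimes H_\beta$, with $N_{\alpha\beta}^\pi$ of them for each $\pi$. Then
\begin{equation}\label{product}
u^\alpha(A)u^\beta(A')=\sum_{\pi,V}u^\pi(V^*(A\otimes A')V),\qquad(Q_\alpha\otimes Q_\beta)V=VQ_\pi.
\end{equation}
Partial quantum traces of intertwiners are intertwiners, so Schur's lemma gives
\begin{equation}\label{partial}
(\Tr\otimes\mathrm{id})((Q_\alpha^{-1}\otimes1)VV^*)=\frac{d_\pi}{d_\beta},\qquad
(\mathrm{id}\otimes\Tr)((1\otimes Q_\beta)VV^*)=\frac{d_\pi}{d_\alpha}.
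\end{equation}
The characters $\chi_\alpha=u^\alpha(1)$ are orthonormal, and $h$ is a trace on the algebra they span.

A compact matrix quantum group has a generating representation $u$, which we take self-conjugate. The length $|\alpha|$ is the least $k$ with $\alpha\subseteq u^{\otimes k}$.

\subsection{Non-commutative $L^p$-spaces}
Let $\tr$ be Haagerup's trace on $L^1(\g)$ and let $D$ be the density of $h$, so that $h(x)=\tr(Dx)$; see \cite{PX03}. For $z\ge0$,
\begin{equation}\label{modular}
D^zu^\alpha(A)=u^\alpha(Q^zAQ^z)D^z.
\end{equation}
The norms $\|D^{1/2q}yD^{1/2q}\|_q$ form a complex interpolation scale \cite{Kos84}. For Kac type, $x\mapsto xD^{1/p}$ identifies the tracial $L^p$-space with $L^p(\g)$. We let $p_\alpha$ be the projection of $L^2(\g)$ onto $\mathrm{span}\{u_{ij}^\alpha D^{1/2}\}$. The algebra $L^\infty(\g)$ acts on $L^2(\g)$ by left multiplication.

\subsection{Fourier analysis}\label{fourier}
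For a finitely supported family of matrices $B=(B_\alpha)$, $0\le z\le\frac12$ and $0\le t\le1$, define
\[T_z^t(B)=\sum_\alpha d_\alpha^z\,u^\alpha\big(Q^{-t(\frac12-z)}B_\alpha Q^{t(\frac12-z)+z}\big)D^z\in L^{1/z}(\g).\]
The map $T_{1/2}^t$ does not depend on $t$ and is isometric for the Hilbert--Schmidt norm. A check on matrix units gives
\begin{equation}\label{adjoint}
T_z^t(B)^*=T_z^{1-t}(\bar B),
\end{equation}
where $\bar B_{\bar\alpha}$ is the entrywise conjugate of $B_\alpha$. For $f\in L^p(\g)$, $1<p\le2$, define the coefficients $\widehat f_{p,t}(\alpha)$ by
\[\tr(T_{1/q}^t(B)^*f)=\sum_\alpha n_\alpha^{1/q}\Tr(B_\alpha^*\widehat f_{p,t}(\alpha)).\]
Up to normalization these are the twisted Fourier transforms of \cite{You25}, and $t=0$ is the standard $L^p$-Fourier transform. The twisted Hausdorff--Young inequality \cite[(1.3)]{You25} reads
\begin{equation}\label{HY}
\|T_{1/q}^t(B)\|_q\le\Big(\sum_\alpha\|B_\alpha\|_{S^p}^p\Big)^{1/p}\qquad(2\le q\le\infty,\ 0\le t\le1).
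\end{equation}
We omit $t$ when $t=\frac12$, the only value fixed by \eqref{adjoint}. Explicitly,
\[\widehat f_p(\alpha)_{ji}=(d_\alpha/n_\alpha)^{1/q}(Q_i/Q_j)^{1/4}\,\tr\big(D^{1/2q}(u_{ij}^\alpha)^*D^{1/2q}f\big).\]

\begin{lemma}\label{duality}
Let $(\Lambda_j)$ be a partition of $\Irr(\g)$ and let $\omega_j>0$. The inequalities
\begin{gather}
\sum_j\omega_j^{p-2}\Big(\sum_{\alpha\in\Lambda_j}n_\alpha^{2/q}\|\widehat f_{p,t}(\alpha)\|_{S^p}^2\Big)^{p/2}\le K\|f\|_p^p,\label{primal}\\
\|T_{1/q}^t(B)\|_q^q\le K\sum_j\omega_j^{q-2}\Big(\sum_{\alpha\in\Lambda_j}\|B_\alpha\|_{S^q}^2\Big)^{q/2}\label{dual}
\end{gather}
are equivalent. If \eqref{dual} holds for all even $q\ge4$, it holds for all $2\le q<\infty$.
\end{lemma}
\begin{proof}
The equivalence is duality. For $q=2$, \eqref{dual} is the Plancherel identity. By \eqref{modular}, $T_z^t(B)=D^{z/2}y_zD^{z/2}$, where $y_z$ is entire in $z$. An imaginary shift of $z$ only multiplies each $B_\alpha$ on both sides by unitaries. Stein's interpolation theorem between $2$ and a large even exponent gives the last assertion.
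\end{proof}

Taking singletons, we see that $\HL_p(w)$ is equivalent to
\begin{equation}\label{dualHL}
\|T_{1/q}(B)\|_q^q\le K\sum_\alpha(w(\alpha)/n_\alpha)^{q-2}\|B_\alpha\|_{S^q}^q.
\end{equation}
The matrix $B_\alpha=(d_\alpha Q_\alpha)^{-1/q}$ has $S^q$-norm $1$, and $\|T_{1/q}(B_\alpha)\|_q=\|\chi_\alpha D^{1/q}\|_q\ge1$. So for $p<2$ every admissible weight satisfies $w(\alpha)\ge n_\alpha/C$. In particular, our normalization gives away no power of $d_\alpha/n_\alpha$.

\subsection{Free orthogonal quantum groups}
Let $F\in GL_N(\mathbb C)$ with $N\ge2$ and $F\bar F=\pm1$. The irreducible representations of $O_F^+$ are indexed by $k\ge0$ and obey the fusion rules of $SU(2)$ \cite{Ban96}. Here $H_k\subseteq H_1^{\otimes k}$ is the range of the Jones--Wenzl projection $P_k$. We have $P_{a+b}\le P_a\otimes P_b$, and $Q_k$ is the restriction of $Q^{\otimes k}$, where $Q=Q_1$.

Assume that $Q\ne1$. Then $d_1=\mu+\mu^{-1}$ with $0<\mu<1$, and $d_k\asymp\mu^{-k}$. The spectrum of $Q$ is symmetric under inversion, so $2\le\Tr\,Q^\theta<d_1$ for $|\theta|<1$. Since $x_k=\Tr\,Q_k^\theta$ satisfies $x_{k+1}=x_1x_k-x_{k-1}$, there is $c=c(\theta)<1$ with
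\begin{equation}\label{gap}
\Tr\,Q_k^\theta\le Cc^kd_k\qquad(|\theta|<1).
\end{equation}
We use two known estimates \cite[Appendix]{VV07}; see also \cite[Section 4]{Ver07}. First,
\begin{equation}\label{JW}
\|(1_a\otimes P_{b+e})(P_{a+b}\otimes1_e)-P_{a+b+e}\|\le C\mu^b.
\end{equation}
Second, let $\xi_r\in H_r\otimes H_r$ be the invariant unit vector. The isometric intertwiner $H_{a+b}\to H_{a+r}\otimes H_{r+b}$ is
\begin{equation}\label{vertex}
V=\vartheta\,(P_{a+r}\otimes P_{r+b})(1_a\otimes\xi_r\otimes1_b)P_{a+b},\qquad|\vartheta|\le C,
\end{equation}
with $C$ independent of $a,b,r$.

\section{Paley-type inequalities}

\subsection{Domination by characters}
In this section $\g$ is any compact quantum group. Call $G$ a \emph{cutoff} on $H_\alpha$ if $0\le G\le1$ and $G$ commutes with $Q_\alpha$. Nontrivial cutoffs are needed only in Section \ref{free}. For an isometric intertwiner $V:H_\pi\to H_\alpha\otimes H_\beta$ put
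\[\rho_V(G)=(d_\beta/d_\pi)^{1/2}\sup_{\|Y\|_{HS}=1}\|(GQ_\alpha^{-1/2}\otimes Y)V\|_{HS}.\]
By \eqref{partial}, $\rho_V(G)\le1$.

\begin{lemma}\label{block}
For a matrix $B$ and cutoffs $G,G'$ on $H_\alpha$,
\[\|p_\pi T_0^t(GBG')p_\beta\|\le\|B\|\sum_V\rho_V(G)^t\rho_V(G')^{1-t}\le N_{\alpha\beta}^\pi\|B\|.\]
\end{lemma}
\begin{proof}
Let $Y$ be a matrix on $H_\beta$. By \eqref{product}, $p_\pi T_0^t(GBG')T_{1/2}(Y)=T_{1/2}(\sum_VY_V(t))$, where
\[Y_V(\zeta)=(d_\beta/d_\pi)^{1/2}\,V^*\big(GQ_\alpha^{-\zeta/2}BQ_\alpha^{-(1-\zeta)/2}G'\otimes Y\big)V.\]
For $\mathrm{Re}\,\zeta=0$ we have $\|Y_V(\zeta)\|_{HS}\le\|B\|\rho_V(G')\|Y\|_{HS}$. For $\mathrm{Re}\,\zeta=1$, taking adjoints gives the same bound with $G$ in place of $G'$. Apply the three lines theorem.
\end{proof}

\begin{lemma}\label{multi}
Let $m\ge3$. For $i\in\mathbb Z/m\mathbb Z$, fix $\alpha_i\in\Irr(\g)$, $t_i\in[0,1]$ and cutoffs $G_i,G_i'$ on $H_{\alpha_i}$. Put $\Phi_{i,z}(B)=T_z^{t_i}(G_iBG_i')$ and
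\[M_i=\sup_{\|A_s\|\le1}\|p_{\bar\alpha_{i+1}}\Phi_{i+2,0}(A_{i+2})\cdots\Phi_{i-1,0}(A_{i-1})p_{\alpha_i}\|.\]
Then
\[|\tr(\Phi_{1,1/m}(B_1)\cdots\Phi_{m,1/m}(B_m))|\le\prod_iM_i^{1/m}\|B_i\|_{S^m}.\]
\end{lemma}
\begin{proof}
For $z\in[0,\frac12]^m$ with $\sum z_i=1$, let $\mathcal N(z)$ be the norm of the multilinear form $\tr(\prod_i\Phi_{i,z_i}(B_i))$ on $\prod_iS^{1/z_i}$. Moving all powers of $D$ to the right by \eqref{modular}, we write this form as
\[\prod_id_{\alpha_i}^{z_i}\cdot h\Big(\prod_iu^{\alpha_i}\big(G_iQ^{a_i(z)}B_iQ^{a_i'(z)}G_i'\big)\Big),\]
with real affine functions $a_i,a_i'$. This expression is entire in $z$, and imaginary shifts only multiply the $B_i$ by unitaries. By multilinear Stein interpolation in finite dimensions, $\log\mathcal N$ is convex.

Let $z^{(i)}$ have coordinates $\frac12$ at $i$ and $i+1$, and $0$ elsewhere. By cyclicity of $\tr$, the form at $z^{(i)}$ is the inner product of $\Phi_{i+2,0}(B_{i+2})\cdots\Phi_{i-1,0}(B_{i-1})\Phi_{i,1/2}(B_i)$ with the vector $\Phi_{i+1,1/2}(B_{i+1})^*\in p_{\bar\alpha_{i+1}}L^2(\g)$. Hence $\mathcal N(z^{(i)})\le M_i$. The average of the $m$ points $z^{(i)}$ is $(\frac1m,\dots,\frac1m)$.
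\end{proof}

The next result is a non-tracial relative of the Hardy--Littlewood majorant property for even exponents. Its right side is computed in a tracial algebra.

\begin{theorem}\label{majorant}
Let $q\ge4$ be even, $0\le t\le1$, and $X=\sum_\alpha\|B_\alpha\|_{S^q}\chi_\alpha$. Then
\[\|T_{1/q}^t(B)\|_q^q\le h(|X|^q).\]
\end{theorem}
\begin{proof}
Put $f=T^t_{1/q}(B)$ and expand $\tr((f^*f)^{q/2})$, using \eqref{adjoint} for the starred factors. Each term has the form in Lemma \ref{multi}, with $m=q$ and trivial cutoffs. Insert $\sum_\pi p_\pi=1$ between the factors in $M_i$. Lemma \ref{block} bounds $M_i$ by the multiplicity of $\bar\alpha_{i+1}$ in $\alpha_{i+2}\otimes\cdots\otimes\alpha_{i-1}\otimes\alpha_i$. This multiplicity is $h(\chi_{\alpha_1}\cdots\chi_{\alpha_q})$ for every $i$. Summing the resulting bounds gives the expansion of $h((X^*X)^{q/2})$.
\end{proof}

\subsection{A Paley-type inequality from the fusion rules}

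\begin{lemma}\label{tracial}
Let $\tau$ be a normal tracial state, $\lambda>1$, and let $X_j$ be finitely many elements with $\|X_j\|_\infty\le C\lambda^j\|X_j\|_{L^2(\tau)}$. For even $q\ge4$,
\[\Big\|\sum_jX_j\Big\|_{L^q(\tau)}^q\le K\sum_j\lambda^{j(q-2)}\|X_j\|_{L^2(\tau)}^q.\]
\end{lemma}
\begin{proof}
Put $a_j=\lambda^{j(1-2/q)}\|X_j\|_2$ and expand the left side. In the term with indices $j_1,\dots,j_q$, use the $L^2$-norm on the two factors with the largest indices $J\ge J'$, and the operator norm on the others. The term is at most $C^{q-2}\lambda^{-E}\prod_ia_{j_i}$, where
\[E=\frac1q\sum_i(J+J'-2j_i)\ge\frac1q(\max_ij_i-\min_ij_i).\]
Now use $\prod_ia_{j_i}\le\frac1q\sum_ia_{j_i}^q$. With one index fixed, the sum of $\lambda^{-E}$ over the others is bounded.
\end{proof}

\begin{theorem}\label{paley}
Let $(\Lambda_j)_{j\ge0}$ be a partition of $\Irr(\g)$ and $\lambda>1$. Suppose that $\|X\|_\infty\le C\lambda^jh(X^*X)^{1/2}$ for all $X\in\mathrm{span}\{\chi_\alpha:\alpha\in\Lambda_j\}$. Then \eqref{primal} holds with $\omega_j=\lambda^j$ for all $1<p\le2$ and $0\le t\le1$. In particular, $\HL_p(w)$ holds, for every $t$, whenever $\sum_{\alpha\in\Lambda_j}n_\alpha^2w(\alpha)^{-2}\le C\lambda^{-2j}$.
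\end{theorem}
\begin{proof}
Theorem \ref{majorant} and Lemma \ref{tracial}, applied in the algebra of characters, give \eqref{dual} for even $q$. Lemma \ref{duality} gives \eqref{primal}. The last assertion follows from H\"older's inequality:
\[\sum_{\Lambda_j}\frac{n_\alpha\|\widehat f_{p,t}(\alpha)\|_{S^p}^p}{w(\alpha)^{2-p}}\le\Big(\sum_{\Lambda_j}\frac{n_\alpha^2}{w(\alpha)^2}\Big)^{\frac{2-p}2}\Big(\sum_{\Lambda_j}n_\alpha^{2/q}\|\widehat f_{p,t}(\alpha)\|_{S^p}^2\Big)^{\frac p2}.\qedhere\]
\end{proof}

Theorem \ref{main}(2) is the case $\Lambda_j=\{2^j\le1+|\alpha|<2^{j+1}\}$ and $\lambda=2^\delta$. We also obtain the Paley inequality \cite[Corollary 3.2]{You18} without the Kac assumption.

\begin{corollary}\label{paley2}
If $\sum_{w(\alpha)\le y}n_\alpha^2\le Cy$ for all $y>0$, then $\HL_p(w)$ holds for all $1<p\le2$ and every $t$.
\end{corollary}
\begin{proof}
The weight is bounded below, so we may assume $w\ge1$. Take $\Lambda_j=\{2^j\le w<2^{j+1}\}$ and $\lambda=\sqrt2$, and use $\|\chi_\alpha\|_\infty\le n_\alpha$.
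\end{proof}

\section{Hardy--Littlewood inequalities}

\subsection{Polynomial growth}\label{growth}
The first inequality in \eqref{poly} is H\"older's inequality, and the Kac case of the second is \cite[Corollary 3.5]{You18}. So assume that $\g$ is not of Kac type, that $b_k\le C(1+k)^\gamma$, and that $1<p<2$.

Fix a large $k$ and put $\eta=\log^2k$. A quantity is \emph{negligible} if it is $O(k^{-A})$ for every $A$. Thus $e^{-c\eta}$ times any power of $k$ is negligible. On the set of pairs $(\alpha,i)$ with $1\le i\le n_\alpha$, define a measure $\nu$ and two functions by
\[\nu(\{(\alpha,i)\})=n_\alpha,\qquad\ell_\pm(\alpha,i)=\log d_\alpha\pm\log Q_{\alpha,i}.\]
The pairs with $|\alpha|\le k$ have total mass $b_k$. The \emph{cell} $(l,m)$ consists of those among them with $\lfloor\ell_+/\eta\rfloor=l$ and $\lfloor\ell_-/\eta\rfloor=m$.

\begin{lemma}\label{cells}
Every cell has measure at most $Ck^{\gamma-2}\log^6k$.
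\end{lemma}
\begin{proof}
Put $\kappa=\log\|Q_u\|$, which is positive as $\g$ is not of Kac type. Let $1\le r\le k$, and let $\mathcal E$ be a set of pairs of length at most $2k$. We construct a set $\mathcal E'$ with
\begin{equation}\label{move}
\nu(\mathcal E)\le6\nu(\mathcal E').
\end{equation}
Each point of $\mathcal E'$ will arise from a point of $\mathcal E$ by increasing the length by at most $r$ and shifting $(\ell_+,\ell_-)$ by $(2r\kappa,0)+O(\log^3k)$.

Choose an irreducible $\beta\subseteq u^{\otimes r}$ with $\|Q_\beta\|=e^{r\kappa}$, and let $I_s=\{J:\log Q_{\beta,J}\ge r\kappa-s\eta\}$. Since $1\le|I_s|\le n_\beta$, some $s=O(\log k)$ satisfies $|I_{s+2}|\le2|I_s|$. Put $x=r\kappa-s\eta$, and call $(\alpha,\pi)$ \emph{good} if $\alpha$ occurs in $\mathcal E$ and $d_\pi\ge d_\alpha e^{x-\eta}$. By \eqref{partial}, an isometric intertwiner $V:H_\pi\to H_\alpha\otimes H_\beta$ satisfies
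\begin{equation}\label{CG}
\|V^*(e_i\otimes e_J)\|^2\le\frac{d_\pi}{d_\alpha Q_{\beta,J}}.
\end{equation}
For $(\alpha,i)\in\mathcal E$ and $J\in I_s$, this is at most $e^{-\eta}$ unless $(\alpha,\pi)$ is good. There are only polynomially many components, so the good ones carry at least half of $\|e_i\otimes e_J\|^2=1$.

Let $\mathcal E'$ consist of the pairs $(\pi,i')$ such that $\langle e_i\otimes e_J,Ve_{i'}\rangle\ne0$ for some $(\alpha,i)\in\mathcal E$ with $(\alpha,\pi)$ good, some $J\in I_s$ and some $V$. Summing over $(\alpha,i)$ and $J$ gives
\begin{equation}\label{count}
\tfrac12|I_s|\,\nu(\mathcal E)\le\sum_{(\pi,i')\in\mathcal E'}\ \sum_{\alpha:(\alpha,\pi)\text{ good}}n_\alpha N_{\alpha\beta}^\pi.
\end{equation}
By Frobenius reciprocity, the inner sum is the trace of the projection of $H_\pi\otimes H_{\bar\beta}$ onto the good components $\alpha$. Consider its diagonal entry at $e_{i''}\otimes e_J$ with $J\notin I_{s+2}$. By \eqref{CG} for $\pi\otimes\bar\beta$, each good component contributes at most $d_\alpha Q_{\beta,J}/d_\pi\le e^{-\eta}$. Hence the trace is at most $n_\pi(|I_{s+2}|+1)\le3n_\pi|I_s|$, and \eqref{count} gives \eqref{move}.

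For the pairs involved, $Q_{\pi,i'}=Q_{\alpha,i}Q_{\beta,J}$ and $e^{x-\eta}\le d_\pi/d_\alpha\le n_\beta e^{r\kappa}$. So $\log Q$ and $\log d$ both increase by $r\kappa+O(\log^3k)$, as required.

Conjugation preserves $\nu$ and the length, and exchanges $\ell_+$ with $\ell_-$. We may therefore start from a cell $\mathcal E$ and move it in both directions. For all $1\le r,r'\le k$ we get a set of pairs of length at most $3k$ and of measure at least $\nu(\mathcal E)/36$, displaced by $(2r\kappa,2r'\kappa)+O(\log^3k)$. These sets are disjoint when $r,r'$ run over a progression with step a large multiple of $\log^3k$. Hence $\nu(\mathcal E)(k/\log^3k)^2\le Cb_{3k}$.
\end{proof}

\begin{proposition}\label{nik}
For large $k$,
\[\Big(\sum_{|\alpha|\le k}n_\alpha\|\widehat f_p(\alpha)\|_{HS}^2\Big)^{1/2}\le K(k^{\gamma-2}\log^6k)^{\frac1p-\frac12}\|f\|_p.\]
\end{proposition}
\begin{proof}
Put $z=1/q$, and let $\nu_*\ge1$ be the largest measure of a cell. By duality and Lemma \ref{cells}, it suffices to show that $\|T_z(B)\|_q\le K\nu_*^{1/p-1/2}$ whenever $B$ is supported in $|\alpha|\le k$ and
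\[\sum_\alpha n_\alpha^{1-2/p}\|B_\alpha\|_{HS}^2\le1.\]
Such a $B$ has polynomially many entries, each polynomially bounded in $k$.

Let $e=e_{ji}^\alpha$ be a matrix unit. We have
\[T_z(e)=(Q_i/Q_j)^{\frac12(\frac12-z)}T_z^0(e)=(Q_j/Q_i)^{\frac12(\frac12-z)}T_z^1(e).\]
So \eqref{HY} gives $\|T_z(e)\|_q\le\exp(-\frac12(\frac12-z)|\log(Q_i/Q_j)|)$. Up to a negligible error, we may therefore delete all entries with $|\log(Q_i/Q_j)|>\eta$.

Put $\ell_\pm(e)=\log d_\alpha\pm\frac12\log(Q_iQ_j)$. By \eqref{modular},
\[T_z(e)=e^{z\ell_+(e)}T_0(e)D^z=e^{z\ell_-(e)}D^zT_0(e).\]
Let $\epsilon=\min(z,\frac12-z)$. For two matrix units $e,e'$ it follows that
\[T_z(e)T_z(e')^*=\exp\big(\mp\epsilon(\ell_+(e)-\ell_+(e'))\big)\,T_{z\pm\epsilon}(e)T_{z\mp\epsilon}(e')^*.\]
A similar identity holds for $T_z(e)^*T_z(e')$ with $\ell_-$. H\"older's inequality and \eqref{HY} now give
\begin{equation}\label{orth}
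\begin{aligned}
\|T_z(e)T_z(e')^*\|_{q/2}&\le\exp(-\epsilon|\ell_+(e)-\ell_+(e')|),\\
\|T_z(e)^*T_z(e')\|_{q/2}&\le\exp(-\epsilon|\ell_-(e)-\ell_-(e')|).
\end{aligned}
\end{equation}

Let $B^{lm}$ consist of the columns of $B$ whose index $(\alpha,i)$ lies in the cell $(l,m)$. Put $f_{lm}=T_z(B^{lm})$ and $g_l=\sum_mf_{lm}$. The remaining matrix units satisfy $|\ell_\pm(e)-\ell_\pm(\alpha,i)|\le\eta/2$. By \eqref{orth}, the products $g_lg_{l'}^*$ with $|l-l'|\ge3$ and $f_{lm}^*f_{lm'}$ with $|m-m'|\ge3$ are negligible in total. Expanding $T_z(B)T_z(B)^*$ and then $g_l^*g_l$ in $L^{q/2}$, we get
\[\|T_z(B)\|_q^2\le5\sum_l\|g_l\|_q^2+o(1)\le25\sum_{l,m}\|f_{lm}\|_q^2+o(1).\]
The rank of $B_\alpha^{lm}$ is at most the number of $i$ with $(\alpha,i)$ in the cell. Hence \eqref{HY} and H\"older's inequality give
\[\|f_{lm}\|_q^2\le\nu_*^{\frac2p-1}\sum_\alpha n_\alpha^{1-2/p}\|B_\alpha^{lm}\|_{HS}^2.\]
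Summing over $l,m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By H\"older's inequality and Proposition \ref{nik},
\begin{align*}
\sum_{|\alpha|\le k}n_\alpha^{2-\frac p2}\|\widehat f_p(\alpha)\|_{HS}^p
&\le b_k^{1-\frac p2}\Big(\sum_{|\alpha|\le k}n_\alpha\|\widehat f_p(\alpha)\|_{HS}^2\Big)^{p/2}\\
&\le K(k^{\gamma-1}\log^3k)^{2-p}\|f\|_p^p.
\end{align*}
For $\sigma>\gamma-1$, summation over dyadic values of $k$ gives \eqref{poly}.
\end{proof}

\subsection{Free orthogonal quantum groups}\label{free}
Let $\g=O_F^+$ be non-Kac. The letter $c$ denotes constants in $(0,1)$. As in the usual proofs of Haagerup's inequality, we split a coefficient of length $k$ into a part creating $l$ tensor legs and a part annihilating $k-l$ legs. The new point is that $Q$ detects $l$. We locate it as the minimum of a path, in the manner of Pitman's transform \cite{Pit75}.

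On $H_1^{\otimes k}$ consider the commuting operators $S_a=\log(Q^{\otimes a}\otimes1)$, $0\le a\le k$. Let $E_l$ be their joint spectral projection for the event that $l$ is the first index at which $a\mapsto S_a$ is minimal. Then $G_l=(P_kE_lP_k)^{1/2}$ is a cutoff on $H_k$, and $\sum_lG_l^2=1$.

\begin{lemma}\label{local}
For all matrices $B$ on $H_k$ and all integers $\beta,\pi\ge0$,
\[\|p_\pi T_0(G_lBG_{l'})p_\beta\|\le Cc^{|l-l'|+|\pi-\beta-(2l-k)|}\|B\|.\]
\end{lemma}
\begin{proof}
We may assume $\pi=k+\beta-2r$ with $0\le r\le\min(k,\beta)$. Put $j=k-r$, so that $\pi-\beta=2j-k$. Let $V:H_\pi\to H_k\otimes H_\beta$ be the isometric intertwiner. We first prove that
\begin{equation}\label{oneside}
\rho_V(G_l)\le Cc^{j-l}\qquad(l<j).
\end{equation}
Write $V=\vartheta(P_k\otimes1)\Gamma$ as in \eqref{vertex}, where $\Gamma=(1_j\otimes W)P_\pi$ and
\[W=(1_r\otimes P_\beta)(\xi_r\otimes1):H_{\beta-r}\to H_r\otimes H_\beta.\]
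Then $W$ is a multiple of an isometric intertwiner, $\|W\|\le1$, and $\Gamma\Gamma^*\le P_j\otimes WW^*$.

Let $a=\lfloor(l+j)/2\rfloor$, and let $\Pi$ be the spectral projection for $S_a\ge S_l$. It acts only on the first $a$ legs, and $E_l\le\Pi\le e^{S_a-S_l}$. Fix $Y$ with $\|Y\|_{HS}=1$ and put $Z=((Q^{-1/2})^{\otimes k}\otimes Y)\Gamma$. The range of $Z$ lies in $H_j\otimes H_r\otimes H_\beta$. On this space \eqref{JW} allows us to replace $P_k$ by $1_a\otimes P_{k-a}$, which commutes with $\Pi$. Thus
\[\|(G_lQ_k^{-1/2}\otimes Y)V\|_{HS}\le C\|\Pi P_kZ\|_{HS}\le C\|\Pi Z\|_{HS}+C\mu^{j-a}\|Z\|_{HS}.\]
Using \eqref{partial} for $W$, and $P_j\le P_l\otimes P_{a-l}\otimes P_{j-a}$, we find
\[\|Z\|_{HS}^2\le d_j\frac{d_{\beta-r}}{d_\beta},\qquad
\|\Pi Z\|_{HS}^2\le\Tr\big(\Pi(Q^{-1})^{\otimes j}P_j\big)\frac{d_{\beta-r}}{d_\beta}\le d_ln_{a-l}d_{j-a}\frac{d_{\beta-r}}{d_\beta}.\]
Since $d_jd_{\beta-r}\asymp d_\pi$, we obtain $\rho_V(G_l)^2\le C(n_{a-l}/d_{a-l}+\mu^{2(j-a)})$. Now \eqref{gap} with $\theta=0$ gives \eqref{oneside}. The only property of $E_l$ used here is that $S_l$ is minimal on its range.

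Lemma \ref{block} with $t=\frac12$ now bounds the block by $Cc^{(j-l)_++(j-l')_+}\|B\|$. We apply the same bound to the adjoint, using \eqref{adjoint}. Conjugation reverses the order of the legs and inverts $Q$, so it turns $S_a$ into $S_{k-a}-S_k$. It thus turns a minimum at $l$ into a minimum at $k-l$. Exchanging $\beta$ and $\pi$ turns $j$ into $k-j$. So the block is also at most $Cc^{(l-j)_++(l'-j)_+}\|B\|$. The geometric mean of the two bounds proves the lemma.
\end{proof}

\begin{theorem}\label{OF}
For $1<p\le2$, $\HL_p(n_k(1+k))$ holds on every non-Kac $O_F^+$.
\end{theorem}
\begin{proof}
By Lemma \ref{duality}, it suffices to prove, for even $q\ge4$, that $f=T_{1/q}(B)$ satisfies $\|f\|_q^q\le K\sum_k(1+k)^{q-2}\|B_k\|_{S^q}^q$. Write
\[B_k=\sum_{l,l'}G_lB_k^{ll'}G_{l'},\qquad B_k^{ll'}=G_lB_kG_{l'},\]
and expand $\tr((f^*f)^{q/2})$. Consider a term whose $i$th factor has indices $(k_i,l_i,l_i')$. Put $(a_i,a_i')=(l_i,k_i-l_i)$ if that factor is unstarred, and $(a_i,a_i')=(k_i-l_i,l_i)$ if it is starred.

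By Lemma \ref{local}, the $i$th factor at $z=0$ shifts the length by $a_i-a_i'$, up to exponentially decaying errors. Summing over the intermediate lengths, we get in Lemma \ref{multi}
\[M_i\le Cc^{|e_i|}\prod_{s\ne i,i+1}c^{|l_s-l_s'|},\qquad e_i=k_i-k_{i+1}+\sum_{s\ne i,i+1}(a_s-a_s').\]
With $\Delta=\sum_s(a_s-a_s')$ we have $e_i=\Delta+2(a_i'-a_{i+1})$, and hence $\sum_ie_i=(q-2)\Delta$. It follows that $|a_i'-a_{i+1}|\le\sum_s|e_s|$ for each $i$. By Lemma \ref{multi}, the term is at most
\[C\prod_ic^{|a_i'-a_{i+1}|+|l_i-l_i'|}\|B_{k_i}^{l_il_i'}\|_{S^q}.\]

Define matrices indexed by the nonnegative integers by
\[A_{lm}=\sum_{l'}c^{|l-l'|}\|B_{l+m}^{ll'}\|_{S^q},\qquad\Theta_{lm}=c^{|l-m|}.\]
Since $\Theta$ is bounded on $\ell^2$, summing all terms gives
\[\|f\|_q^q\le C\,\Tr\big((A^T\Theta A\Theta)^{q/2}\big)\le C\|A\|_{S^q}^q.\]
Hilbert's inequality gives $\|A\|\le C\sup_{l,m}(1+l+m)|A_{lm}|$ for every matrix $A$. Interpolation with the Hilbert--Schmidt norm yields
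\[\|A\|_{S^q}^q\le C\sum_{l,m}(1+l+m)^{q-2}|A_{lm}|^q.\]
Finally, $\|B_k^{ll'}\|_{S^q}=\|E_lB_kE_{l'}\|_{S^q}$, and taking a block diagonal is contractive on $S^q$. So $\sum_l\|B_k^{l,l+r}\|_{S^q}^q\le\|B_k\|_{S^q}^q$ for every $r$. Minkowski's inequality gives $\sum_{l+m=k}A_{lm}^q\le C\|B_k\|_{S^q}^q$, which completes the proof.
\end{proof}

\section{Sharpness}

\subsection{Quantum groups of Kac type}
The converses in \cite{You18} go through ultracontractivity, and those for polynomial growth in \cite{You20} assume either a suitable Markov semigroup or a lower bound on spheres. We use instead the classical device, from the theory of Nikol'skii inequalities, of applying an inequality to powers. Throughout, $2<q<\infty$.

\begin{lemma}\label{power}
Let $\mathcal A_k$ be self-adjoint subspaces of a von Neumann algebra with a faithful normal tracial state, with $\mathcal A_k\mathcal A_l\subseteq\mathcal A_{k+l}$. If $\|X\|_q\le C(1+k)^{\delta(1-2/q)}\|X\|_2$ on $\mathcal A_k$ for all $k$, then $\|X\|_\infty\le K(1+k)^\delta\|X\|_2$ on $\mathcal A_k$.
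\end{lemma}
\begin{proof}
We may assume $X=X^*\ne0$. The function $\psi(s)=\log\|X\|_{1/s}$ is convex and continuous on $[0,\frac12]$. The hypothesis for $X^m$ says that the average of $-\psi'$ over $[\frac1{mq},\frac1{2m}]$ is at most $C+2\delta\log(m(1+k))$. By convexity the same bound holds for $-\psi'(s)$ when $s\ge\frac1{2m}$. Taking $m=\lceil\frac1{2s}\rceil\le\frac1s$ gives $-\psi'(s)\le C+2\delta\log((1+k)/s)$. Integrate over $(0,\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1) and (2)]
Sufficiency is Theorem \ref{main}. For necessity, note that $\sum c_\alpha\chi_\alpha=T_{1/q}(B)$ with $B_\alpha=c_\alpha n_\alpha^{-1/q}1$, and that $\|B_\alpha\|_{S^q}=|c_\alpha|$. Thus the dual form \eqref{dual} of \eqref{dyadic} gives the hypothesis of Lemma \ref{power} for $\mathcal A_k=\mathrm{span}\{\chi_\alpha:|\alpha|\le k\}$. This proves (2).

For (1), apply \eqref{dualHL} to the self-adjoint element $X=\sum_{|\alpha|\le k}n_\alpha\chi_\alpha$:
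\begin{equation}\label{dirichlet}
b_k^{q/2}=\|X\|_2^q\le\|X\|_q^q\le K(1+k)^{\sigma(q-2)}b_k.
\end{equation}
This already shows $b_k=O(k^{2\sigma})$. Fix an integer $m\ge q/2$. The counit satisfies $\varepsilon(X)=b_k$, and $|\varepsilon(Y)|^2\le b_{mk}\|Y\|_2^2$ on $\mathcal A_{mk}$ by the Cauchy--Schwarz inequality. Since $\|X\|_\infty\le b_k$,
\[b_k^{2m}=\varepsilon(X^m)^2\le b_{mk}\|X\|_{2m}^{2m}\le b_{mk}b_k^{2m-q}\|X\|_q^q.\]
With \eqref{dirichlet}, this shows that $\theta_k=b_k(1+k)^{-\sigma}$ satisfies $\theta_k^{q-1}\le Km^\sigma\theta_{mk}$. If $\theta_k^{q-2}>Km^\sigma$ for some $k\ge1$, then $\theta_{m^nk}$ grows doubly exponentially in $n$. This contradicts $b_k=O(k^{2\sigma})$. Hence $\theta_k$ is bounded.
\end{proof}

\subsection{Free orthogonal quantum groups}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Sufficiency is Theorem \ref{OF}. For necessity, put $z=1/q$, $X=\sum_{l\le R}\chi_l$ and $f=XD^zX$. By H\"older's inequality,
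\begin{equation}\label{lower}
\|f\|_q=\|XD^{1/2q}\|_{2q}^2\ge\|XD^{1/2}\|_2^2=R+1.
\end{equation}
By \eqref{product} and \eqref{modular}, $f=T_z(B)$, where $B_k=0$ for $k>2R$ and
\[B_k=d_k^{-z}\sum_{l,m\le R}V_{lm}^*(Q_l^{-z}\otimes Q_m^z)V_{lm}.\]
Here $V_{lm}:H_k\to H_l\otimes H_m$ is the isometric intertwiner, or $0$ if there is none. Note that $B_k$ commutes with $Q_k$.

Put $g_a=(Q^{-1})^{\otimes a}\otimes Q^{\otimes(k-a)}$ for $0\le a\le k$. If $l+m=k+2r$, then \eqref{vertex} and \eqref{gap} give
\begin{align*}
V_{lm}^*(Q_l^{-z}\otimes Q_m^z)V_{lm}&\le C\langle\xi_r,(Q_r^{-z}\otimes Q_r^z)\xi_r\rangle\,P_kg_{l-r}^zP_k\\
&=C\frac{\Tr\,Q_r^{1-2z}}{d_r}P_kg_{l-r}^zP_k\le Cc^rP_kg_{l-r}^zP_k.
\end{align*}
Hence $0\le B_k\le Cd_k^{-z}P_k(\sum_ag_a^z)P_k$. Fix an integer $n\ge q$. The $g_a$ commute, so Jensen's inequality and subadditivity of $x\mapsto x^{q/n}$ give
\[\|B_k\|_{S^q}^q\le\frac C{d_k}\Tr\Big(P_k\Big(\sum_ag_a^z\Big)^q\Big)\le\frac C{d_k}\Tr\Big(P_k\Big(\sum_ag_a^{1/n}\Big)^n\Big).\]
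Let $0=a_0\le a_1\le\cdots\le a_n\le a_{n+1}=k$. The product $\prod_{s=1}^ng_{a_s}^{1/n}$ acts as $Q^{(2s-n)/n}$ on each leg in $(a_s,a_{s+1}]$. The projection $P_k$ is dominated by the tensor product of the Jones--Wenzl projections of these intervals. So, by \eqref{gap}, this product contributes at most
\[\prod_{s=0}^n\Tr\,Q_{a_{s+1}-a_s}^{(2s-n)/n}\le Cd_kc^{a_n-a_1}\]
to the trace. Summing over $a_1,\dots,a_n$ gives $\|B_k\|_{S^q}^q\le C(1+k)$.

If $\HL_p(n_k(1+k)^\sigma)$ holds, then \eqref{dualHL} and \eqref{lower} imply $R^q\le CR^{\sigma(q-2)+2}$ for all $R\ge1$. Therefore $\sigma\ge1$.
\end{proof}

\section{Some remarks and open questions}

\subsection{The standard Fourier transform}
Section 3 applies to every $t\in[0,1]$, whereas Section 4 uses $t=\frac12$. For the standard transform $t=0$ there is still a gain in the non-Kac case. Indeed, $T_z^0(e_{ji}^\alpha)=e^{z\ell_+(\alpha,i)}u_{ij}^\alpha D^z$, so the first estimate in \eqref{orth} holds with $\ell_+(\alpha,i)$ in place of $\ell_+(e)$. Repeat the proof of Proposition \ref{nik}, deleting no entries and grouping the columns by $l$ alone. Each group meets $O(k)$ cells, since $\ell_-=O(k)$. This gives Proposition \ref{nik} with $k^{\gamma-1}$ in place of $k^{\gamma-2}$, and hence \eqref{poly} for $\widehat f_{p,0}$ and every $\sigma>\gamma-\frac12$. So, for the standard transform too, the exponent $\gamma$ is optimal only for Kac type.

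\subsection{The Hilbert--Schmidt form under rapid decay}
Suppose that $\g$ is of Kac type and that $\|f\|_\infty\le C(1+k)^\delta\|f\|_2$ for all combinations $f$ of coefficients of length at most $k$. Lemma \ref{tracial} in $L^\infty(\g)$, followed by interpolation and duality, gives
\[\sum_{j\ge0}2^{-j\delta(2-p)}\Big(\sum_{2^j\le1+|\alpha|<2^{j+1}}n_\alpha\|\widehat f(\alpha)\|_{HS}^2\Big)^{p/2}\le K\|f\|_p^p.\]
By H\"older's inequality this implies the spherewise Hilbert--Schmidt inequality of \cite[Theorem 1.1(2)]{You18}, with $\delta+\frac12$ in place of $\beta+1$. Conversely, by Lemma \ref{power}, either inequality for a single $p<2$ implies rapid decay for all coefficients, and the dyadic one does so with the same $\delta$. This is why Theorem \ref{main}(2), which assumes rapid decay only for characters, is stated with Schatten norms.

\subsection{Open questions}
We have not decided whether the endpoint $\sigma=\gamma-1$ is admissible for every non-Kac quantum group of polynomial growth. For $SU_\mu(2)$ it is admissible in the Schatten form, by Theorem \ref{OF}. We have also not determined the exact exponent for the Drinfeld--Jimbo deformation of a group $G$ of rank at least two. Theorem \ref{main} shows that its infimum is at most $\dim G-1$.

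\end{document}
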